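\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\jx}{\langle\xi\rangle}
\newenvironment{proof}{\noindent{\sc Proof}. }{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\bf\Large The exact rate of convergence of lattice schemes\\[2pt]
for stochastic partial differential equations\\[4pt]
of elliptic type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract:} We consider a Poisson equation on $(0,1)^d$ with a
monotone nonlinearity, driven by a homogeneous Gaussian noise with non-negative
correlation. We determine the $L^p$ error of the finite difference scheme up to
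constants, for all $p<\infty$, in every dimension, and for every such noise for
which the stochastic convolution exists. No step function on the grid has an
error of smaller order. The nonlinearity needs no modulus of continuity, and the
Green function needs no smoothing. We also give almost sure uniform rates, and a
multilinear variant whose order is optimal for Riesz kernels.

\section{Introduction}

This paper deals with the approximation of the boundary value problem
\begin{equation}\label{eq}
\Delta u-f(u)=g+\dot F\ \mbox{ in } D=(0,1)^d,\qquad u=0\ \mbox{ on }\partial D,
\end{equation}
where $d\ge1$. With $\jx=1+|\xi|$, our standing hypotheses are the following.
\begin{itemize}
\item[$(f1)$] $f$ is continuous, and $\tilde f(x):=f(x)+Lx$ is non-decreasing for
some $L\in[0,d\pi^2)$.
\item[$(f2)$] $|f(x)|\le M(1+|x|^a)$ for some $a\ge1$.
\item[$(g)$] $g\in L^q(D)$ for some $q\in[2,\infty)$ with $q>d$.
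\item[$(F)$] $\dot F$ is a centred homogeneous Gaussian noise. Its correlation
$\varphi$ is a non-zero, non-negative measure, and its spectral measure $\mu$
satisfies $\int\jx^{-4}\mu(d\xi)<\infty$.
\end{itemize}
The number $d\pi^2$ is the first Dirichlet eigenvalue of $-\Delta$. The integral
condition in $(F)$ is necessary for the stochastic convolution to exist (Section
\ref{s21}). If $G\ge0$ denotes the Green function of $-\Delta$ on $D$, a solution
of \eqref{eq} is a random element $u$ of $L^{aq}(D)$ such that
\begin{equation}\label{mild}
u+Gf(u)=-Gg-GF,\qquad GF(x)=\int_DG(x,y)\,dF(y).
\end{equation}

For white noise and $d\le3$, the equation was solved by Buckdahn and Pardoux
\cite{BP}, and rates for finite differences were given by Gy\"ongy and
Mart\'{\i}nez \cite{GM}. The work closest to ours is that of Mart\'{\i}nez and
Sanz-Sol\'e \cite{MS} for $d\ge4$, which we quote from its arXiv version. There
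$f$ is the sum of a bounded, continuous, non-decreasing function and a function
with small Lipschitz constant. The correlation lies in
$L^{\alpha'}\cup L^{\alpha'/2}$, where $1/\alpha+1/\alpha'=1$ and
\begin{equation}\label{alpha}
\alpha<\frac d{\max\{(d-2)(2-\lambda),(d-1)\lambda\}}\quad\mbox{for some }
\lambda\in(0,1).
\end{equation}
Their scheme has mesh $1/n$ and smooths the Green function at a scale
$\varepsilon=n^{-\vartheta}$, $0<\vartheta<1$. Their main theorem bounds the error
in $L^p(\Omega;L^2(D))$, $p\le\alpha'$, by $Cn^{-\vartheta\lambda(\alpha-1)/2}$.
By \eqref{alpha}, this exponent is less than $4/15$, and it is $O(1/d)$.

Lattice approximations were later studied for fractional noise in \cite{ST}, and
for reflected equations in \cite{DZ}. For finite elements, Cao, Hong and Liu
\cite{CHL1,CHL2} reached optimal rates when $f$ is Lipschitz. Under a one-sided
condition such as $(f1)$ their exponents are halved; see \cite[Section 4]{CHL1}
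and the remark closing Section 2 of \cite{CHL2}. The same loss occurs in
\cite{MS}. It comes from the energy inequality, which bounds the square of the
error by the first power of the error of the linear problem.

We show that for lattice schemes there is no such loss, and we find the exact
order of the error. For $0<\ell\le1$ and $0\le\tau<2$ put
\begin{equation}\label{rho}
\rho_\tau(\ell)=\Big(\int_{\R^d}\frac{\min(1,\ell\jx)^{2\tau}}{\jx^4}\,
\mu(d\xi)\Big)^{1/2},\qquad \rho=\rho_1 .
\end{equation}
Let $u_n$ be the step function given by the ordinary finite difference scheme.
Our main result (Theorems \ref{main} and \ref{lower}) is that, for all
$p_1,p_2\in[1,\infty)$ and all large $n$,
\begin{equation}\label{two}
c\,\rho(1/n)\le\|u-u_n\|_{L^{p_1}(\Omega;L^{p_2}(D))}\le C\rho(1/n).
\end{equation}
The lower bound holds for every random step function on the grid.

For the smoothed scheme of \cite{MS} we prove the upper bound
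$C\rho(\max(1/n,\varepsilon))$. Under the hypotheses of that paper, the exponent
$\vartheta\lambda(\alpha-1)/2$ is thus replaced by
\[
\vartheta\min(1,\,2-d/\alpha'),
\]
with an extra factor $\sqrt{\log n}$ if $\alpha'=d$. The minimum exceeds $2/5$ in
every dimension $d\ge4$. All finite $p$ are allowed, and so is $\vartheta=1$.

We also obtain almost sure rates in the uniform norm, and we treat a multilinear
scheme that goes beyond order one. For $\varphi(x)=|x|^{-\nu}$,
$0<\nu<\min(d,4)$, and bounded $g$, its error is of order $n^{-(2-\nu/2)}$. No
method based on $n^d$ fixed linear functionals of the noise does better. One
endpoint is left open: for bounded $\varphi$ and $g$, the multilinear scheme is
shown to have every order below $2$, but not order $2$. Unlike \cite{CHL2}, we
consider only the cube and homogeneous noises.

Section \ref{s2} concerns the continuous equation. Its main point is Theorem
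\ref{mean}: the solution map becomes Lipschitz in mean once we average over one
Gaussian variable that shifts the noise in a positive direction. Averaging over a
monotone parameter is the idea behind Wegner's estimate for random Schr\"odinger
operators \cite{W}. In the parabolic case, randomness has been used to handle
irregular drifts by quite different means \cite{BDG}. Section \ref{s3} contains
the schemes, a pointwise estimate of their Green functions, and the error bounds.
As in Nochetto's work on deterministic problems \cite{N}, we view the discrete
solution as the solution of a perturbed continuous problem, so that no discrete
maximum principle is needed.

We write $\|\cdot\|_p$ for the norm of $L^p(D)$, $\langle\cdot,\cdot\rangle$ for
the inner product of $L^2(D)$, and
$\hat\phi(\xi)=\int e^{-ix\cdot\xi}\phi(x)dx$. Functions on $D$ are extended by
zero. The positive constants $c,C$ may change from line to line, and never depend
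on $n$, $\varepsilon$ or $\ell$. In any dimension, $\gamma_t$ is the Gaussian
density with $\hat\gamma_t(\xi)=e^{-t|\xi|^2}$, and
$\Lambda_r(x)=\prod_i\frac r{\pi(r^2+x_i^2)}$.

\section{Analysis of the equation}\label{s2}

\subsection{The stochastic convolution}\label{s21}

The measure $\varphi$ is tempered and non-negative definite, and
$\int\phi\,d\varphi=\int\hat\phi\,d\mu$ for Schwartz functions $\phi$. The
Gaussian variables $F(\phi)$ have covariance
$\langle\phi_1,\phi_2\rangle_\HH=\int\hat\phi_1\overline{\hat\phi_2}\,d\mu$. By
isometry, $F$ extends to all $\phi\in L^1(\R^d)$ with $\|\phi\|_\HH<\infty$ (see
\cite{Da} for this framework). For a kernel $T$ on $D\times D$, we denote by
$T\phi$ its action on a function, and by $TF$ a measurable version of
$x\mapsto F(T(x,\cdot))$.

\begin{lemma}\label{dom}
If $|\phi_1|\le\phi_2\in L^1(\R^d)$, then $\|\phi_1\|_\HH\le\|\phi_2\|_\HH$.
\end{lemma}
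\begin{proof}
For $t>0$, Fubini's theorem gives
\[
\int|\hat\phi_i|^2e^{-t|\xi|^2}d\mu=
\iint\phi_i(x)\phi_i(y)(\varphi*\gamma_t)(x-y)\,dx\,dy .
\]
Since $\varphi*\gamma_t\ge0$, the right-hand side for $i=1$ is at most that for
$i=2$. Let $t\downarrow0$.
\end{proof}

All our kernels will be compared with the functions
\[
\Gamma_{\ell,\tau}(x)=\int_0^1\min(1,\ell/r)^\tau\,\Lambda_r(x)\,r\,dr,
\qquad\Gamma=\Gamma_{1,0}.
\]
Note that
\begin{equation}\label{below}
\Gamma_{\ell,\tau}\ge c\,\ell^\tau\mbox{ on }[-1,1]^d,\qquad
\rho_\tau(\ell)\ge c\,\ell^\tau .
\end{equation}

\begin{lemma}\label{env}
Let $0\le\tau<2$, $|T(x,y)|\le\Gamma_{\ell,\tau}(x-y)$ and $p,p_1\in[1,\infty)$.
Then
\begin{gather}
\sup_xE|TF(x)|^2\le C\rho_\tau(\ell)^2,\qquad
E\|TF\|_p^{p_1}\le C\rho_\tau(\ell)^{p_1},\label{TF}\\
\|T\phi\|_\infty\le C\ell^\tau\|\phi\|_p\quad\mbox{if }\tau<2-d/p.\label{Tphi}
\end{gather}
\end{lemma}
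\begin{proof}
For $r\le1$ we have $\hat\Lambda_r(\xi)=e^{-r\sum|\xi_i|}\le e^{1-r\jx}$. Bounding
the minimum by each of its two entries in turn, we get
\[
0\le\hat\Gamma_{\ell,\tau}(\xi)\le C\jx^{-2}\min(1,\ell\jx)^\tau .
\]
Lemma \ref{dom} now gives the first bound in \eqref{TF}. The second follows
because $TF(x)$ is Gaussian. Finally, $\|\Lambda_r\|_{L^{p'}(\R^d)}=Cr^{-d/p}$, so
$\|\Gamma_{\ell,\tau}\|_{L^{p'}(\R^d)}\le C\ell^\tau\int_0^1r^{1-\tau-d/p}dr$,
which proves \eqref{Tphi}.
\end{proof}

Let $v_j(x)=\sqrt2\sin(j\pi x)$. The Dirichlet heat kernel of $(0,1)$ is
\begin{equation}\label{P}
P_t(x,y)=\sum_{j\ge1}e^{-\pi^2j^2t}v_j(x)v_j(y)
=\sum_{j\in\Z}\big[\gamma_t(x-y+2j)-\gamma_t(x+y+2j)\big].
\end{equation}
The kernels of $G$ and of $K=(-\Delta-L)^{-1}$ are
\[
G(x,y)=\int_0^\infty\prod_iP_t(x_i,y_i)\,dt,\qquad
K(x,y)=\int_0^\infty e^{Lt}\prod_iP_t(x_i,y_i)\,dt .
\]
We have $0\le P_t(x,y)\le C\Lambda_{\sqrt t}(x-y)$ for $t\le1$, and
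$P_t\le Ce^{-\pi^2t}$ for $t\ge1$. Hence $0\le G\le K\le C\Gamma(x-y)$. In
particular, $K$ is bounded on every $L^p(D)$ and from $L^q(D)$ to $L^\infty(D)$,
and $\|GF\|_p$ has moments of all orders for $p<\infty$.

\medskip
\noindent{\bf Remark.} Let $B$ be the Bessel kernel, $\hat B=(1+|\xi|^2)^{-1}$.
For $x\in D$ we have $G(x,y)\ge cB(x-y)$ near $y=x$, and away from the origin $B$
coincides with a Schwartz function. By Lemma \ref{dom},
$\|G(x,\cdot)\|_\HH<\infty$ implies $\|B\|_\HH<\infty$. So the integral condition
in $(F)$ is necessary.

\subsection{Existence, uniqueness and uniform stability}

We use the maximum principle in the following form. It is obtained by testing
with $\zeta^+$ and applying Poincar\'e's inequality, since $L<d\pi^2$.

\medskip
\noindent{\bf (MP)} If $\zeta\in H^1(D)$, $\Delta\zeta\in L^2(D)$, $\zeta\le0$ on
$\partial D$, and $-\Delta\zeta\le L\zeta$ a.e.\ on $\{\zeta>0\}$, then
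$\zeta\le0$.
\medskip

\noindent Set $\chi=1+2LK1$. Then $1\le\chi\le C$ and $-\Delta\chi=L\chi+L$.

\begin{lemma}\label{res}
Let $V$ be bounded with $V\ge-L$, and let $R=(-\Delta+V)^{-1}$, with Dirichlet
conditions. Then $0\le R\phi\le K\phi$ for $0\le\phi\in L^2(D)$, and
$R(V+L)\le\chi$.
\end{lemma}
\begin{proof}
Apply (MP) to $-R\phi$, and then to $R\phi-K\phi$. The function $y=R(V+L)$
satisfies $-\Delta y=(V+L)(1-y)+Ly$. This is at most $Ly$ on $\{y>\chi\}$, so (MP)
applies to $y-\chi$.
\end{proof}

\begin{proposition}\label{exist}
For every $b\in L^{aq}(D)$, the equation $u+Gf(u)=b$ has a unique solution
$u=S(b)$ in $L^{aq}(D)$. The map $S$ is continuous on $L^{aq}(D)$, and
\begin{align}
\|S(b)-b\|_\infty&\le C(1+\|b\|_{aq})^a,\label{apr}\\
\|S(b')-S(b)\|_\infty&\le C\|b'-b\|_\infty .\label{sup}
\end{align}
The constants depend on $f$ only through $L,M,a$.
\end{proposition}
\begin{proof}
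If $u$ is a solution, then $w=u-b$ lies in $H^1_0(D)\cap C(\bar D)$ and
$-\Delta w=-f(b+w)$. On $\{w>0\}$, $(f1)$ gives $-\Delta w\le|f(b)|+Lw$. So (MP)
applies to $w-K|f(b)|$. By symmetry $|w|\le K|f(b)|$, which proves \eqref{apr}.

Let $u'=b'+w'$ be a solution with datum $b'$, where $h=\|b'-b\|_\infty<\infty$.
Put $\zeta=w'-w-h\chi$. On $\{\zeta>0\}$ we have $0<u'-u\le\zeta+h\chi+h$, and
therefore
\[
-\Delta\zeta=f(u)-f(u')-h(L\chi+L)\le L\zeta .
\]
By (MP) and symmetry, $|w'-w|\le h\chi$. This gives \eqref{sup} and uniqueness.

The operator $G:L^q(D)\to C(\bar D)$ is compact, so $w\mapsto-Gf(b+w)$ is
continuous and compact on $C(\bar D)$. The bound \eqref{apr} holds for $\theta f$,
uniformly in $\theta\in[0,1]$. Schaefer's fixed point theorem gives existence.
If $b_j\to b$ in $L^{aq}(D)$, the functions $S(b_j)-b_j$ are relatively compact in
$C(\bar D)$. By uniqueness, their only limit point is $S(b)-b$.
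\end{proof}

Thus $u=S(-Gg-GF)$ is the unique solution of \eqref{eq}, and $\|f(u)\|_q$ has
moments of all orders. By the stochastic Fubini theorem,
\begin{equation}\label{weak}
\langle u,\Delta\phi\rangle=\langle f(u)+g,\phi\rangle+F(\phi),
\qquad\phi\in C_c^\infty(D).
\end{equation}

\subsection{Stability in mean}

Estimates such as \eqref{sup} are classical (compare \cite{N,DZ}). They cannot
give \eqref{two}, because the supremum of the Gaussian error may exceed its
typical size by a logarithmic factor, or be infinite. The next result replaces
the uniform norm by an integral norm.

\begin{theorem}\label{mean}
Let $k\in L^\infty(D)$ satisfy $k\ge k_0>0$, let $Z$ be a standard normal
variable, and let $p\in[2,\infty)$. For all deterministic $b\in L^{aq}(D)$ and
$\delta\in L^{aq}(D)\cap L^{2p}(D)$,
\[
E\big\|S(b+ZGk+\delta)-S(b+ZGk)\big\|_p^p
\le C\big(1+\|b\|_{aq}+\|\delta\|_{aq}\big)^{a^2}\|\delta\|_{2p}^p .
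\]
The constant depends on $f$ only through $L,M,a$.
\end{theorem}
\begin{proof}
{\sf Step 1. Smooth $f$.} Assume that $f\in C^2$, with $f'$ and $f''$ bounded. For
$t,z\in\R$ set
\[
b_{t,z}=b+zGk+t\delta,\qquad u_{t,z}=S(b_{t,z}),\qquad w_{t,z}=u_{t,z}-b_{t,z}.
\]
Let $V=f'(u_{t,z})\ge-L$ and $R=(-\Delta+V)^{-1}$. By dominated convergence, the
map $(t,z,w)\mapsto w+Gf(b_{t,z}+w)$ is $C^1$ from $\R^2\times C(\bar D)$ to
$C(\bar D)$. Its derivative in $w$ at $w_{t,z}$ is $I+GV$. This is an injective
compact perturbation of the identity, hence invertible. By the implicit function
theorem $w_{t,z}$ is $C^1$ in $(t,z)$, and differentiating the equation gives
\begin{equation}\label{der}
\partial_tw_{t,z}=-R\big((V+L)\delta\big)+LR\delta,\qquad
\partial_zu_{t,z}=Rk .
\end{equation}

Lemma \ref{res} yields $\|R\delta\|_p\le C\|\delta\|_p$. The same lemma, with
H\"older's inequality for the positive operator $R$, yields
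\[
\big|R\big((V+L)\delta\big)\big|^p\le\chi^{p-1}R\big((V+L)|\delta|^p\big).
\]
We integrate over $D$, using the symmetry of $R$ and the inequality
$k_0R1\le Rk$:
\[
\big\|R\big((V+L)\delta\big)\big\|_p^p
\le C\int_D|\delta|^p\,(V+L)\,Rk\,dx
=C\int_D|\delta|^p\,\partial_z\big[\tilde f(u_{t,z})\big]\,dx .
\]
The equality follows from \eqref{der}, since $V+L=\tilde f'(u_{t,z})$. Thus the
derivative of $f$, over which we have no control, appears only through an exact
derivative in $z$.

For almost every $x$, the function $z\mapsto\tilde f(u_{t,z}(x))$ is $C^1$ with
bounded derivative. Since $\delta$ does not depend on $z$, Gaussian integration by
parts gives
\[
E\int_D|\delta|^p\,\partial_z\big[\tilde f(u_{t,z})\big]\Big|_{z=Z}dx
=E\Big[Z\int_D|\delta|^p\tilde f(u_{t,Z})\,dx\Big]
\le\|\delta\|_{2p}^p\,E\big[|Z|\,\|\tilde f(u_{t,Z})\|_2\big].
\]
By $(f2)$ and \eqref{apr},
$\|\tilde f(u_{t,z})\|_2\le C(1+|z|+\|b\|_{aq}+\|\delta\|_{aq})^{a^2}$ for
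$t\in[0,1]$. Hence $E\|\partial_tw_{t,Z}\|_p^p$ obeys the bound in the statement.
Since $u_{1,Z}-u_{0,Z}=\delta+\int_0^1\partial_tw_{t,Z}\,dt$, the theorem follows
in this case.

\smallskip
\noindent{\sf Step 2. General $f$.} Let $\tilde f_j$ be the mollification, at
scale $1/j$, of $x\mapsto\tilde f((-j)\vee x\wedge j)$, and put
$f_j(x)=\tilde f_j(x)-Lx$. These functions are as in Step 1, satisfy $(f1)$ and
$(f2)$ with constants independent of $j$, and converge pointwise to $f$. Let $S_j$
be their solution maps. For any $b'\in L^{aq}(D)$, the function $u'=S(b')$
satisfies $u'=S_j\big(b'+G(f_j(u')-f(u'))\big)$. By \eqref{sup} and dominated
convergence,
\[
\|S_j(b')-S(b')\|_\infty\le C\|f_j(u')-f(u')\|_q\longrightarrow0 .
\]
Fatou's lemma completes the proof.
\end{proof}

\section{Lattice approximations}\label{s3}

\subsection{Construction of the schemes}

For $n\ge2$ let $I_n^d=\{1,\dots,n-1\}^d$, and let $D_j=j/n+[0,1/n)^d$ be the
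cells of the grid. A vector $U=(U_j)_{j\in I_n^d}$ is extended to $D$ by
$JU=\sum_jU_j\phi_j$, in one of two ways, labelled by $m$:
\[
m=1:\quad\phi_j=1_{D_j};\qquad\qquad m=2:\quad\phi_j(x)=\prod_i(1-|nx_i-j_i|)^+ .
\]
When $J$ is applied to a function, it acts on its values at the grid points. Let
$A$ be the discrete Laplacian,
$(AU)_j=n^2\sum_i(U_{j+e_i}-2U_j+U_{j-e_i})$, with zero boundary values. The
approximation is $u_n=JU$, where
\begin{equation}\label{sys}
(AU)_j=n^d\big[\langle f(JU)+g,\phi_j\rangle+F(\phi_j)\big],\qquad j\in I_n^d .
\end{equation}
For $m=1$ the nonlinear term is $f(U_j)$, and this is the ordinary scheme. The
averaging of the data against hat functions in the case $m=2$ is standard for
deterministic problems with rough data \cite{JS}.

The grid values of $v_\beta(x)=\prod_iv_{\beta_i}(x_i)$, $\beta\in I_n^d$, are
orthonormal for the norm $(n^{-d}\sum_jU_j^2)^{1/2}$. They are eigenvectors of
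$-A$, with eigenvalues
\[
\lambda_\beta=\sum_i\sigma(\pi\beta_i),\qquad\sigma(\xi)=4n^2\sin^2(\xi/2n).
\]
The smoothing of \cite{MS} consists in dividing $\lambda_\beta$ by
$\omega_\beta=\prod_i\hat\psi(\pi\varepsilon\beta_i)$, where $\psi$ is an even
probability density in $C_c^\infty(\R)$. We assume $\hat\psi\ge0$, as is implicit
in the monotonicity argument of that paper. We allow any $\varepsilon\in[0,1]$;
the value $\varepsilon=0$ gives \eqref{sys}. In all cases the scheme is the
equation
\begin{equation}\label{scheme}
u_n+G_nf(u_n)=b_n:=-G_ng-G_nF,
\end{equation}
with
\[
G_n(x,y)=\sum_{\beta\in I_n^d}\frac{\omega_\beta}{\lambda_\beta}\,
Jv_\beta(x)\,Jv_\beta(y).
\]
From now on $\ell=\max(1/n,\varepsilon)$. We denote by $n_0$ the least $n\ge2$ for
which $\min_\beta\lambda_\beta=4dn^2\sin^2(\pi/2n)$ exceeds $L$. This quantity
increases to $d\pi^2$, so $n_0$ is finite.

\subsection{Estimates of the discrete kernels}

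Put $\Theta_t(\xi)=\hat\psi(\varepsilon\xi)e^{-t\sigma(\xi)}$ and, for
$x,y\in[0,1]$,
\[
Q_t(x,y)=\sum_{j=1}^{n-1}\Theta_t(\pi j)\,Jv_j(x)\,Jv_j(y),
\]
where $J$ is the one-dimensional extension. Then
$G_n(x,y)=\int_0^\infty\prod_iQ_t(x_i,y_i)\,dt$.

\begin{lemma}\label{heat}
With $r=\sqrt t$,
\begin{align}
|Q_t(x,y)|&\le C\Lambda_\ell(x-y)&&\mbox{if }r\le\ell,\label{h1}\\
|Q_t(x,y)-P_t(x,y)|&\le C(\ell/r)^m\Lambda_r(x-y)&&\mbox{if }\ell\le r\le1,
\label{h2}\\
|Q_t(x,y)-P_t(x,y)|&\le C\ell^me^{-t}&&\mbox{if }r\ge1.\label{h3}
\end{align}
\end{lemma}
\begin{proof}
{\sf Step 1. The infinite lattice.} Let $\Sigma=[-\pi n,\pi n]$, and for
$x\in\Z/n$ set $\gamma^n_t(x)=\frac1{2\pi}\int_\Sigma e^{ix\xi}\Theta_t(\xi)d\xi$.
Let $N$ be an even Schwartz function, and let $\Sigma'$ be $\Sigma$ or its
complement. We have $\sin(\pi nx)=0$ and $2|N'(\pi n)|\le\int_{\Sigma'}|N''|$. Two
integrations by parts therefore give, for any $h>0$,
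\begin{equation}\label{ibp}
(h^2+x^2)\Big|\int_{\Sigma'}e^{ix\xi}N(\xi)\,d\xi\Big|
\le\int_{\Sigma'}\big(h^2|N|+2|N''|\big)\,d\xi .
\end{equation}
For $\Sigma'=\Sigma$, it suffices that $N$ be even and $C^2$ on $\Sigma$. On
$\Sigma$ we have $4\xi^2/\pi^2\le\sigma\le\xi^2$, $|\sigma'|\le2|\xi|$ and
$|\sigma''|\le2$.

If $r\le\ell$, it follows that
$\ell^2|\Theta_t|+|\Theta_t''|\le C\ell^2(1+\varepsilon|\xi|)^{-2}$ on $\Sigma$.
The integral of the right-hand side over $\Sigma$ is at most $C\ell$. So
\eqref{ibp}, with $h=\ell$, gives
\begin{equation}\label{g1}
|\gamma^n_t(x)|\le C\Lambda_\ell(x).
\end{equation}

Now let $\ell\le r\le1$, and put $\zeta=r\xi$. By Taylor's formula, the functions
$\hat\psi(\varepsilon\zeta/r)-1$ and $t\sigma(\zeta/r)-\zeta^2$, together with
their first two derivatives in $\zeta$, are bounded by $C(\ell/r)^2(1+\zeta^4)$.
Also $t\sigma(\xi)\ge4\zeta^2/\pi^2$ on $\Sigma$. Hence
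$N=\Theta_t-e^{-t\xi^2}$ satisfies
\[
r^2|N|+|N''|\le C\ell^2e^{-t\xi^2/4}\quad\mbox{on }\Sigma .
\]
The function $N=e^{-t\xi^2}$ satisfies the same bound outside $\Sigma$, because
$r^2\le\ell^2\zeta^2$ there. Applying \eqref{ibp} with $h=r$ on both sets, we get
\begin{equation}\label{g2}
|\gamma^n_t(x)-\gamma_t(x)|\le C(\ell/r)^2\Lambda_r(x).
\end{equation}

\noindent{\sf Step 2. The interval.} By Poisson summation, at grid points
\[
Q_t(x,y)=\sum_{j\in\Z}\big[\gamma^n_t(x-y+2j)-\gamma^n_t(x+y+2j)\big].
\]
For $x,y\in[0,1]$ we have $|x\pm y+2j|\ge\max(|x-y|,2|j|-2)$. Thus
\begin{equation}\label{img}
\sum_{j\in\Z}\Lambda_h(x\pm y+2j)\le C\Lambda_h(x-y),\qquad 0<h\le1 .
\end{equation}
Together with \eqref{P}, \eqref{g1} and \eqref{g2}, this proves \eqref{h1} and
\eqref{h2} at grid points.

At other points, $Q_t$ is a convex combination of its values at the corners of the
cell containing $(x,y)$. For $h\ge1/n$, the function $\Lambda_h(x-y)$ varies by a
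bounded factor on such a cell. This proves \eqref{h1}, and reduces \eqref{h2} to
the error of interpolating $P_t$. By \eqref{P} and \eqref{img}, the derivatives of
$P_t$ of order $m$ are bounded by $Cr^{-m}\Lambda_r(x-y)$. The interpolation error
is therefore at most $C(nr)^{-m}\Lambda_r(x-y)$, and \eqref{h2} follows.

\smallskip
\noindent{\sf Step 3. Large times.} For $t\ge1$ we compare the two series term by
term. If $j<n$, then
\[
|\Theta_t(\pi j)-e^{-\pi^2j^2t}|\le C\ell^2tj^4e^{-4j^2t},\qquad
|Jv_j-v_j|\le C(j/n)^m .
\]
If $j\ge n$, then $e^{-\pi^2j^2t}\le(j/n)^me^{-\pi^2j^2t}$. Summing over $j$ gives
\eqref{h3}.
\end{proof}

\begin{lemma}\label{ker}
If $0\le\tau\le m$ and $\tau<2$, then
$|G(x,y)-G_n(x,y)|\le C\,\Gamma_{\ell,\tau}(x-y)$. In particular,
$|G_n(x,y)|\le C\Gamma(x-y)$.
\end{lemma}
\begin{proof}
We replace the factors $P_t(x_i,y_i)$ by $Q_t(x_i,y_i)$ one at a time. By Lemma
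\ref{heat}, in each of the three ranges the difference of the two products is at
most, respectively,
\[
C(\Lambda_r+\Lambda_\ell)(x-y),\qquad C(\ell/r)^m\Lambda_r(x-y),\qquad
C\ell^me^{-t}.
\]
Integrate with respect to $dt=2r\,dr$, using
$\ell^2\Lambda_\ell\le C\int_{\ell/2}^\ell\Lambda_r\,r\,dr$ and \eqref{below}.
\end{proof}

\noindent{\bf Remark.} Lemma \ref{ker} takes the place of the uniform $L^2$ bound
on the smoothed kernels stated in Section 3.3 of the arXiv version of \cite{MS}.
That bound cannot hold for $d\ge4$: as $\ell\to0$, Fatou's lemma would turn it
into $\sum_\beta|\beta|^{-4}<\infty$. We use no estimate from \cite{MS}.

\subsection{Solvability and a priori bounds}

\begin{proposition}\label{disc}
For $n\ge n_0$, equation \eqref{scheme} has a unique solution, which is a
continuous function of $b_n$. There is an exponent $a_1=a_1(a,d)$ such that
\begin{equation}\label{fun}
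\|f(u_n)\|_q\le C(1+\|b_n\|_{aq})^{a_1}.
\end{equation}
All moments of $\|f(u_n)\|_q$ are bounded uniformly in $n$ and $\varepsilon$.
\end{proposition}
\begin{proof}
Since $\sum_j\phi_j\le1$ and $\int\phi_j=n^{-d}$, we have
$\|JU\|_2^2\le n^{-d}\sum_jU_j^2$. Also $0\le\omega_\beta\le1$. So $G_n$ is a
non-negative operator of finite rank on $L^2(D)$, and $L\|G_n\|\le1-c$ for
$n\ge n_0$. Let $H=G_n^{1/2}$.

For $\theta\in[0,1]$, the map $y\mapsto y+\theta Hf(b_n+Hy)$ is continuous on the
range of $G_n$. By $(f1)$ it is strongly monotone there, with constant $c$. It
therefore has a unique zero $y_\theta$, which is continuous in $(\theta,b_n)$ and
satisfies $\|y_\theta\|_2\le C\|f(b_n)\|_2$. Put $w_\theta=Hy_\theta$. Then
$u^\theta=b_n+w_\theta$ is the unique solution of $u+\theta G_nf(u)=b_n$.

Set $\Xi=(1+\|b_n\|_{aq})^a$. Since
$G_n(x,x)\le C\sum_\beta\omega_\beta\le C\ell^{-d}$, we have the crude bound
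\begin{equation}\label{crude}
\|w_\theta\|_\infty\le\sup_xG_n(x,x)^{1/2}\,\|y_\theta\|_2\le C\ell^{-d/2}\,\Xi .
\end{equation}
On the other hand,
$u^\theta+\theta Gf(u^\theta)=b_n+\theta(G-G_n)f(u^\theta)$. We apply Proposition
\ref{exist} to $\theta f$, and bound the last term by Lemma \ref{ker} and
\eqref{Tphi}, with $\tau=1$. This gives, for some constant $C_0$,
\begin{equation}\label{boot}
\|w_\theta\|_\infty\le C_0\big(\Xi+\ell\,\|w_\theta\|_\infty^a\big).
\end{equation}

If $\ell(2C_0\Xi)^a<\Xi$, then \eqref{boot} excludes the value
$\|w_\theta\|_\infty=2C_0\Xi$. Since $w_0=0$, continuity gives
$\|w_1\|_\infty<2C_0\Xi$. Otherwise $\ell^{-1}\le(2C_0\Xi)^a$, and \eqref{crude}
gives $\|w_1\|_\infty\le C\,\Xi^{1+ad/2}$. In both cases \eqref{fun} follows from
$(f2)$. The moments of $\|b_n\|_{aq}$ are uniformly bounded, by Lemmas \ref{env}
and \ref{ker}.
\end{proof}

\subsection{Rates of convergence}

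Throughout this subsection, $\tau=1$ if $m=1$. If $m=2$, then $\tau$ is any number
in $[1,2-d/q)$.

\begin{theorem}\label{main}
Assume $(f1)$, $(f2)$, $(g)$ and $(F)$. For every $p\in[1,\infty)$ there is a
constant $C$ such that, for all $n\ge n_0$ and $\varepsilon\in[0,1]$,
\[
\big(E\|u-u_n\|_p^p\big)^{1/p}\le C\rho_\tau\big(\max(1/n,\varepsilon)\big).
\]
The constant depends on $f$ only through $L,M,a$.
\end{theorem}
\begin{proof}
We may assume $p\ge2$. Write $T=G-G_n$ and $b=-Gg-GF$, so that $u=S(b)$. Equation
\eqref{scheme} says that
\begin{equation}\label{pert}
u_n=S\big(b+TF+T(g+f(u_n))\big).
\end{equation}

Let $\eta$ be the positive multiple of $\gamma_1$ with $\|\eta\|_\HH=1$. Put
$Z=-F(\eta)$ and $k=\varphi*\eta$. Because $\varphi$ is non-negative and non-zero,
$k$ is continuous and strictly positive, hence bounded above and below on
$\bar D$. The variable $Z$ is standard normal, and $E[ZF(\phi)]=-\int\phi k$.
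Consequently the Gaussian fields
\[
b^0=b-ZGk,\qquad\delta=TF+ZTk
\]
are uncorrelated with $Z$, and the pair $(b^0,\delta)$ is independent of $Z$. In
this notation,
\[
u=S(b^0+ZGk),\qquad u_n=S(b^0+ZGk+\delta+e_n),
\]
where $e_n=T(g+f(u_n)-Zk)$.

By \eqref{sup}, Lemma \ref{ker}, \eqref{Tphi} and Proposition \ref{disc},
\[
E\|u_n-S(b^0+ZGk+\delta)\|_\infty^p\le CE\|e_n\|_\infty^p\le C\ell^{\tau p}.
\]
Next we apply Theorem \ref{mean} conditionally on $(b^0,\delta)$. With the
Cauchy--Schwarz inequality and Lemmas \ref{env} and \ref{ker}, we obtain
\begin{align*}
E\|S(b^0+ZGk+\delta)-u\|_p^p
&\le CE\Big[\big(1+\|b^0\|_{aq}+\|\delta\|_{aq}\big)^{a^2}\|\delta\|_{2p}^p\Big]\\
&\le C\big(\rho_\tau(\ell)+\ell^\tau\big)^p .
\end{align*}
Since $\ell^\tau\le C\rho_\tau(\ell)$ by \eqref{below}, the theorem follows.
\end{proof}

Taking $p=\max(p_1,p_2)$ gives the upper bound in \eqref{two}. To make the rate
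explicit, suppose that $\mu(|\xi|\le R)\le CR^\nu$ for $R\ge1$, with $0\le\nu<4$,
and put $s=2-\nu/2$. Splitting \eqref{rho} into dyadic annuli, we find
\begin{equation}\label{power}
\rho_\tau(\ell)\le C\begin{cases}\ell^{\min(s,\tau)}&\mbox{if }s\ne\tau,\\
\ell^\tau\sqrt{\log(2/\ell)}&\mbox{if }s=\tau.\end{cases}
\end{equation}
The reverse inequality holds if also $\mu(|\xi|\le R)\ge cR^\nu$. This is the case
for the Riesz kernel $|x|^{-\nu}$, for white noise ($\nu=d$), and for the
fractional noise of \cite{ST} with Hurst indices $H_i\in[1/2,1)$
($\nu=2d-2\sum H_i$). For example, with white noise the ordinary scheme has error
of exact order $n^{-1}\sqrt{\log n}$ if $d=2$, and $n^{-1/2}$ if $d=3$. The lower
bounds are in Theorem \ref{lower} below.

\medskip
\noindent{\bf Remark.} Let us check that the setting of \cite{MS} is covered, with
$m=1$.

(a) If $\varphi\in L^p(\R^d)$, then
$\mu(|\xi|\le R)\le e\int\gamma_{R^{-2}}\,d\varphi\le CR^{d/p}$. So for
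$\varphi\in L^{\alpha'}\cup L^{\alpha'/2}$, \eqref{power} holds with
$s=2-d/\alpha'$. The denominator in \eqref{alpha} is at least
$2(d-1)(d-2)/(2d-3)$, whence $s>(d-2)/(2d-3)\ge2/5$ for $d\ge4$.

(b) In \cite{MS}, $g$ is replaced in the scheme by step functions $g_n$ on the
grid, with $\|g-g_n\|_{\alpha'}\le C/n$. Since $\alpha'>d/2$, \eqref{Tphi} shows
that this changes $b_n$ and $e_n$ by $O(1/n)$ in the uniform norm, which is
harmless. The assumption also implies $(g)$. Indeed,
$\|g_{2n}-g_n\|_q\le Cn^{d/\alpha'-d/q-1}$ for $q\ge\alpha'$, and this is summable
over dyadic $n$ for some $q>d$.

(c) The sign of $\hat\psi$ was used only in Proposition \ref{disc}. If $a=1$, as
in \cite{MS}, and $C_0\ell\le1/2$, then \eqref{boot} directly bounds every
solution. In that case Theorem \ref{main} holds for every measurable solution of
\eqref{scheme}, whatever the sign of $\hat\psi$.
\medskip

The restriction on $p$ in \cite{MS} prevented a pathwise rate. The next theorem
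gives one, in the uniform norm.

\begin{theorem}\label{path}
Let $\varepsilon=0$, and assume $\rho_\tau(h)\le Ch^s$ for $h\in(0,1]$ and some
$s\in(0,\tau]$. There is a random variable $X$, with moments of all orders, such
that almost surely
\[
\|u-u_n\|_\infty\le X\,n^{-s}\sqrt{\log n}\qquad\mbox{for all }n\ge n_0 .
\]
\end{theorem}
\begin{proof}
The function $G_{2n}F-G_nF$ is constant or multilinear on each cell of mesh
$1/(2n)$. By Lemmas \ref{env} and \ref{ker}, its uniform norm is the largest
absolute value of at most $(2n+1)^d$ centred Gaussian variables, each with
standard deviation at most $Cn^{-s}$. Let
\[
X_0=\sup_{n\ge2}\frac{\|G_{2n}F-G_nF\|_\infty}{n^{-s}\sqrt{\log n}} .
\]
Then $P(X_0>t)\le2\sum_{n\ge2}(2n+1)^dn^{-ct^2}$, so $X_0$ has moments of all
orders. Since $G_{2^jn}F\to GF$ in $L^2(\Omega\times D)$, summation over $j$ gives
\[
\|GF-G_nF\|_\infty\le CX_0\,n^{-s}\sqrt{\log n}.
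\]
In particular, $\sup_n\|b_n\|_{aq}\le C(1+\|GF\|_{aq}+X_0)$. The result now follows
from \eqref{pert}, \eqref{sup}, \eqref{Tphi} and \eqref{fun}.
\end{proof}

\subsection{Lower bounds}

The first lower bound holds for every noise and every nonlinearity under
consideration. It completes the proof of \eqref{two}.

\begin{theorem}\label{lower}
Assume $(f1)$, $(f2)$, $(g)$ and $(F)$. There is $c>0$ such that, for all large
$n$ and every random function $Y$ that is constant on each cell $D_j$,
\[
E\|u-Y\|_1\ge c\,\rho(1/n).
\]
\end{theorem}
\begin{proof}
Let $\Pi_n$ denote averaging over cells, let $\bar u_n=u-\Pi_nu$, and let $u_n$ be
the ordinary scheme. It suffices to prove that, for large $n$,
\begin{equation}\label{claim}
E\|\bar u_n\|_2^2\ge c\,\rho(1/n)^2 .
\end{equation}
Indeed, $\|\bar u_n\|_p\le2\|u-Y\|_p$ for every step function $Y$ and every $p$.
Taking $Y=u_n$, Theorem \ref{main} gives $E\|\bar u_n\|_4^4\le C\rho(1/n)^4$. Then
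\eqref{claim} and the inequality
$E\|\bar u_n\|_2^2\le(E\|\bar u_n\|_1)^{2/3}(E\|\bar u_n\|_4^4)^{1/3}$ yield
$E\|\bar u_n\|_1\ge c\rho(1/n)$.

Let $W(x)=F(B(x-\cdot))$. This is a stationary field with spectral measure
$(1+|\xi|^2)^{-2}\mu(d\xi)$, and $W-\Delta W=\dot F$. By \eqref{weak},
$\Delta(u+W)=f(u)+g+W$ in $D$. Interior regularity gives
\begin{equation}\label{int}
E\int_{D'}|\nabla(u+W)|^2dx<\infty\qquad\mbox{for every }D'\Subset D .
\end{equation}

\noindent{\sf Case 1: $\int\jx^{-2}d\mu=\infty$.} Then $n\rho(1/n)\to\infty$, by
monotone convergence. Let $D''$ be the union of the cells contained in
$[1/4,3/4]^d$. Its volume is bounded below for large $n$. By stationarity,
\begin{align*}
E\int_{D''}|W-\Pi_nW|^2dx&=|D''|\int\Big(1-\prod_i
\frac{\sin^2(\xi_i/2n)}{(\xi_i/2n)^2}\Big)\frac{\mu(d\xi)}{(1+|\xi|^2)^2}\\
&\ge c\int\frac{\min(1,|\xi|/n)^2}{\jx^4}\,\mu(d\xi)
\ \ge\ c\,\rho(1/n)^2-Cn^{-2}.
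\end{align*}
By \eqref{int} and Poincar\'e's inequality on each cell, the same quantity for
$u+W$ is at most $Cn^{-2}$. The triangle inequality gives \eqref{claim}.

\smallskip
\noindent{\sf Case 2: $\int\jx^{-2}d\mu<\infty$.} Then $\rho(1/n)\le C/n$ and
$W\in H^1(D)$ almost surely, so $u\in H^1_{\rm loc}(D)$ by \eqref{int}. For
$\phi\in H^1_{\rm loc}(D)\cap L^2(D)$ one has
\[
\liminf_n n^2\|\phi-\Pi_n\phi\|_2^2\ge\frac1{12}\int_D|\nabla\phi|^2dx .
\]
For smooth $\phi$ this follows from Taylor's formula. The general case follows by
density on compact subsets and Poincar\'e's inequality. By Fatou's lemma,
\eqref{claim} holds unless $u$ is almost surely a constant function, say
$u\equiv u_*$.

Suppose that it is. Since $u_n=0$ on $\{x_1<1/n\}$, Theorem \ref{main} gives
$n^{-1}Eu_*^2\le Cn^{-2}$, so $u_*=0$. By \eqref{weak}, $F(\phi)$ is then
deterministic for every $\phi\in C_c^\infty(D)$. This contradicts $\mu\ne0$.
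\end{proof}

Finally, we drop all restrictions on the form of the approximation. The
conditioning argument is in the spirit of Davie and Gaines \cite{DG}.

\begin{theorem}\label{info}
Assume in addition that $\mu(d\xi)\ge c\jx^{\nu-d}d\xi$, where $0<\nu<4$ and
$\nu\le d$. There is $c'>0$ with the following property. For all large $n$, every
choice of $h_1,\dots,h_{n^d}\in\HH$, and every $L^2(D)$-valued measurable function
$Y$ of $F(h_1),\dots,F(h_{n^d})$,
\[
\big(E\|u-Y\|_2^2\big)^{1/2}\ge c'\,n^{-(2-\nu/2)} .
\]
\end{theorem}
\begin{proof}
Fix a non-zero $\eta\in C_c^\infty(D)$. Let $\mathcal E$ be the span of the
$(2n)^d$ functions $\eta(2nx-j)$, $j\in\{0,\dots,2n-1\}^d$. Their supports are
disjoint, so every $\phi\in\mathcal E$ satisfies
\[
\|\nabla\phi\|_2\le Cn\|\phi\|_2,\qquad\|\Delta\phi\|_2\le Cn^2\|\phi\|_2 .
\]
By the first bound, half of the mass of $|\hat\phi|^2$ lies in a ball
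$\{|\xi|\le Cn\}$. Hence $\|\phi\|_\HH^2\ge cn^{\nu-d}\|\phi\|_2^2$ on
$\mathcal E$.

As $\dim\mathcal E\ge2n^d$, we can choose $\eta_1,\dots,\eta_{n^d}\in\mathcal E$
that are orthonormal in $L^2(D)$ and orthogonal in $\HH$ to all the $h_j$. Each
$F(\eta_i)$ is centred and independent of $Y$. We may assume
$E\|Y\|_2^2<\infty$. Using \eqref{weak} and Bessel's inequality, we obtain
\begin{align*}
cn^\nu&\le\sum_iE\big|F(\eta_i)-\langle Y,\Delta\eta_i\rangle\big|^2
=\sum_iE\big|\langle u-Y,\Delta\eta_i\rangle-\langle f(u)+g,\eta_i\rangle\big|^2\\
&\le Cn^4E\|u-Y\|_2^2+2E\|f(u)+g\|_2^2 .
\end{align*}
The last term is finite and does not depend on $n$, which proves the theorem.
\end{proof}

Theorem \ref{info} applies to Riesz kernels, and to white noise with $d\le3$. The
schemes \eqref{sys} use $(n-1)^d$ functionals of the noise. By Theorem \ref{main}
and \eqref{power}, the ordinary scheme attains this lower bound when $2<\nu<4$.
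The multilinear scheme attains it in the whole range $0<\nu<4$, provided that
$q>2d/\nu$.

\end{document}
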